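\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\def\cG{{\cal G}}
\def\cC{{\cal C}}
\def\fm{{\mathfrak m}}
\def\one{{\mathbf 1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Power-Law Bounds for Avalanches\\ in Generic Planar Sandpiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Abelian sandpiles on $\Z^2$ with bounded edge multiplicities.
We show that if the multiplicities are generic, then the probability that a
stationary avalanche reaches distance $r$ lies between two negative powers
of $r$. The genericity condition holds for almost all periodic
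multiplicities and for arbitrarily small perturbations of the square
lattice, though not for the square lattice itself. The best previous upper
bound in the plane was a negative power of $\log r$. We also show that on a
ladder $G\times\Z$, one grain causes infinitely many topplings at its site
with probability exactly $1/|G|$. This answers a question of J\'arai and
Lyons.
\end{abstract}

\section{Introduction}

Bak, Tang and Wiesenfeld \cite{BTW} proposed the sandpile as a system that
produces power laws without any tuning, and the planar model has been its
central example. The stationary measure is uniform on recurrent
configurations \cite{Dhar}, and these correspond to spanning trees
\cite{MD}. See \cite{Jarai} for a survey.

Power-law bounds for avalanches are known on $\Z^d$ for $d\ge3$
\cite{BHJ,Hutch,HS,LLS}. The proofs split an avalanche into \emph{waves}
\cite{IKP}, each of which is a tree of a spanning forest, and use that the
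mean number of waves is finite. In the plane this mean diverges, so an upper
bound has to use the dependence between waves. J\'arai and Lyons \cite{JL}
showed that on ladders $G\times\Z$, finitely many grains can make every site
topple infinitely often. They asked whether, for one grain, the probability
of infinitely many topplings at its site tends to $0$ when $G$ is a cycle of
growing length. On $\Z^2$, the probability that the avalanche radius $R$
exceeds $r$ is at least $r^{-3/4+o(1)}$ \cite{BHJ}. Bou-Rabee \cite{BR}
recently proved that $R$ is finite, with the upper bound $C(\log r)^{-a}$.
A power of $r$ has long been predicted \cite{BTW,PKI}. As far as we know, no
such upper bound has been proved for the critical undirected model on any
doubly periodic graph.

In this paper we give the edges of $\Z^2$ bounded integer multiplicities.
Call a site \emph{resonant} if two different sets of its edges have the same
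total multiplicity. In Theorem \ref{thm:main} in Section \ref{sec:aval} we
show that if the resonant sites form bounded clusters, then
\[
 C^{-1}r^{-2}\le \mu(R\ge r)\le Cr^{-\alpha}
\]
for some $\alpha>0$, where $\mu$ is the stationary measure in any large
volume, or a limit of these. No periodicity is needed. For a fixed period of
at least $2$ in each direction, the hypothesis holds for all but a fraction
$O(1/M)$ of the periodic choices with values in $\{1,\dots,M\}$. It holds
when horizontal multiplicities alternate between $m+1$ and $m+2$ and
vertical ones between $m+4$ and $m+8$, where $m=0$ or $m\ge16$. Thus all
ratios may be as close to $1$ as we like. We may also use the pattern $m=0$
only on the edges touching the lines of a coarse grid, and leave all other
edges simple. We do not determine the true exponent, and we do not cover the
case where all edges are simple.

The proof finds a quantity that tells large waves from final ones, but that
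a single wave hardly changes. We observe the heights through weak
independent noise. The noise is chosen so that, given the observation, the
wave is a tree of a random forest with slightly asymmetric weights (Section
\ref{sec:obs}). An exact identity for this random network shows that the
observation reveals, with polynomially small error, on which side of a wide
annulus the boundary of the wave lies. The same identity shows that it does
not reveal the sites through which the boundary passes (Section
\ref{sec:net}). Since a wave alters heights only along its boundary, it has
little effect on what the observation reveals.

Bounding an avalanche by a sum over consecutive pairs of waves is an idea of
\cite{BR}, as is our treatment of large waves that miss a marked site. The
use of a posterior law as a disordered model goes back to Nishimori
\cite{Nish}; see \cite{NJ} for noisy observation of critical lattice models.
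Section \ref{sec:net} is also related in spirit to the work of Sabot
\cite{Sabot} and of Kozma and Peled \cite{KP} on reinforced walks, but uses
none of their results.

In Theorem \ref{thm:ladder} in Section \ref{sec:ladder} we answer the
question of \cite{JL} by a separate argument. For every finite connected
graph $G$, the probability in question equals $1/|G|$.

{\bf Open question.} \emph{Does the polynomial upper bound hold when every
edge of $\Z^2$ is simple? Our hypothesis is used only to construct the noise
of Section \ref{ssec:noise} at sufficiently many sites.}

We take for granted the basic theory of sandpiles \cite{Jarai} and of
spanning trees \cite{LP}.

\section{Models considered}

Fix an integer $M$. Each nearest-neighbour edge of $\Z^2$ has a multiplicity
$c(x,y)=c(y,x)\in\{1,\dots,M\}$. Let $c(x,A)$ be the sum of $c(x,y)$ over
the neighbours $y\in A$ of $x$, and let $c_x:=c(x,\Z^2)$.

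\begin{defn}
A site $x$ is \emph{resonant} if $c(x,A)=c(x,A')$ for two different sets
$A,A'$ of its neighbours. We call $c$ \emph{generic} if every connected set
of resonant sites has at most $M$ elements.
\end{defn}

Until Section \ref{sec:ladder}, $c$ is generic. Positive constants $C,\beta$
depend only on $M$ unless stated otherwise, and may change from line to
line. We write $\asymp$ for equality up to such constant factors. With
$\|\cdot\|$ the maximum norm, put
\[
 \Lam(x,r):=\{y:\|y-x\|\le r\},\qquad S(x,r):=\{y:\|y-x\|=r\}.
\]
We write $\Lam_r$ and $S_r$ when $x$ is the origin $o$.

Let $V\subset\Z^2$ be finite. A stable configuration has heights
$\eta(x)\in\{1,\dots,c_x\}$, $x\in V$. A site of height more than $c_x$
topples by sending $c(x,y)$ grains to each neighbour $y$, and grains leaving
$V$ are lost. The \emph{deficit} at $x$ is $D(x):=c_x-\eta(x)$. We say that
$x\in V$ is \emph{ready} for a set $A$ if $c(x,A)>D(x)$. To \emph{burn from}
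$A$ is to enlarge $A$ by ready sites for as long as possible. A
configuration is recurrent if and only if burning from $V^c$ burns all of
$V$. Let $\Omega_V$ be the set of recurrent configurations and $\mu_V$ the
uniform measure on it. Adding a grain and stabilizing preserves $\mu_V$. Let
$R$ be the largest norm of a site that topples when a grain is added at $o$,
and $R:=0$ if none does. The event $\{R\ge r\}$ depends only on the heights
in $\Lam_r$.

We also use weights $\omega(x,y)\ge0$ that need not be symmetric, with the
same notation $\omega(x,A)$ and $\omega_x$. The \emph{$\omega$-walk} steps
from $x$ to $y$ with probability $\omega(x,y)/\omega_x$, and
$L_\omega f(x):=\sum_y\omega(x,y)(f(y)-f(x))$. A \emph{forest} on a finite
set $U$ is a choice of one arrow $x\to y$ for each $x\in U$, with no cycles.
Its weight is the product of the $\omega(x,y)$ over its arrows. We call
$U^c$ the \emph{sink}. By the matrix-tree theorem, the total weight of
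forests, or \emph{forest sum}, is $Z_U(\omega)=\det(-L_\omega|_U)$. Put
$\cG^\omega_U:=(-L_\omega|_U)^{-1}$. The \emph{$\omega$-forest} on $U$ is
chosen with probability proportional to its weight, and can be generated by
Wilson's algorithm with $\omega$-walks \cite{Wilson}. The \emph{past} of a
set consists of the sites whose path of arrows meets that set.

For symmetric weights in $[1/M,M]$, the walk satisfies Gaussian bounds and
the parabolic Harnack inequality \cite{Delmotte}. We use the following
standard consequences.
\begin{itemize}
\item[(R1)] If $f\ge0$ is harmonic on
 $\{y:\bigl|\|y-x\|-r\bigr|\le\lambda r\}$, then
 $\max_{S(x,r)}f\le C(\lambda)\min_{S(x,r)}f$.
\item[(R2)] Let $e$ be a unit lattice vector. From any site of $\Lam(v,n)$,
 the walk first hits $S(v,4n)$ within distance $n/2$ of $v+4ne$ with
 probability at least $1/C$.
\item[(R3)] If a path joins $\Lam(x,s)$ to the complement of $\Lam(x,r)$,
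 where $1\le s\le r$, then the walk from $x$ leaves $\Lam(x,r)$ without
 hitting it with probability at most $C(s/r)^\beta$.
\item[(R4)] The row sums of $\cG_{\Lam(v,n)}$ are at most $Cn^2$. For
 $r'\ge2r\ge2$, the effective resistance between $\Lam_r$ and $\Lam_{r'}^c$
 is $\asymp\log(r'/r)$.
\end{itemize}

\section{Noisy observation of waves}\label{sec:obs}

\subsection{Burning and waves}

The following form of the correspondence of \cite{MD} is convenient.

\begin{lemma}\label{lem:burn}
Let $U$ be finite and $\omega$ positive. In a first model, let the deficits
in $U$ be independent, with $\P(D(x)<c(x,A))=\omega(x,A)/\omega_x$ for all
$A$. In a second model, let the sites of $U$ have independent arrows with
laws $\omega(x,\cdot)/\omega_x$, and call $x$ ready for $A$ if its arrow
points into $A$. Consider a procedure that only enlarges the burnt set, and
that examines the configuration only by asking whether an unburnt site is
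ready for the current burnt set. Its run has the same law in the two models.
\end{lemma}

\begin{proof}
Suppose the burnt set is $A$, and was $A'$ when $x$ was last examined (with
$A'=\emptyset$ if it never was). In both models, given the run so far, $x$
is ready with probability
$\omega(x,A\setminus A')/(\omega_x-\omega(x,A'))$.
\end{proof}

In the second model, $U$ burns from $U^c$ exactly when the arrows form a
forest. Taking $\omega=c$ gives $|\Omega_V|=Z_V(c)$.

For the rest of this section, let $o\in V$ and $U:=V\setminus\{o\}$. The
\emph{wave} $W(\xi)$ of $\xi\in\Omega_U$ is the set obtained by burning from
$\{o\}$ alone. Toppling each site of $W(\xi)$ once gives a configuration
$T\xi\in\Omega_U$. For a forest on $U$, let $W$ denote the past of $o$.

We recall the decomposition of \cite{IKP}. Let $\eta\in\Omega_V$ have
$\eta(o)=c_o$, and put $\xi_1:=\eta|_U$ and $\xi_{k+1}:=T\xi_k$. The
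avalanche consists of the waves $W(\xi_1),\dots,W(\xi_N)$, where $W(\xi_N)$
is the first wave that misses a neighbour of $o$. The map
$(\eta,k)\mapsto\xi_k$, $k\le N$, is injective. Indeed, $\xi_k$ with height
$c_o+1$ at $o$ arises from $\eta+\one_o$ by topplings, so it determines
$\eta$, and then the toppling numbers. Hence for $f\ge0$,
\begin{equation}\label{e:waves}
 \int\sum_{k=1}^N f(\xi_k)\,d\mu_V\le\fm(f):=
 \frac1{Z_V(c)}\sum_{\xi\in\Omega_U}f(\xi),
\end{equation}
where $N:=0$ if $o$ does not topple. The total mass of $\fm$ is
$Z_U(c)/Z_V(c)=\cG_V^c(o,o)$.

\subsection{The observation}\label{ssec:noise}

Give each non-resonant site $x$ four signs $\sigma_x=(\sigma(x,y))_y$ in
$\{-1,1\}$, and put $\sigma_x=0$ at resonant sites. Let $\av{\cdot}$ denote
the average over independent uniform signs. For $0<\delta\le1/10$ put
\[
 \omega:=c+\delta\sigma .
\]
At a non-resonant site define $\varphi(j):=\omega(x,A)$ if $j=c(x,A)$ for
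some set $A$ of neighbours, and $\varphi(j):=j$ for other integers $j$. The
set $A$ is unique, so this makes sense. The increment
$\varphi(j+1)-\varphi(j)$ is positive, and equals $1$ plus $\delta$ times a
linear function of $\sigma_x$.

\begin{defn}
The \emph{observation of strength $\delta$} of a configuration chooses the
signs independently at the non-resonant sites, giving $\sigma_x$ probability
$\frac1{16}\bigl(\varphi(D(x)+1)-\varphi(D(x))\bigr)$.
\end{defn}

The purpose of this definition is that the probabilities telescope:
\begin{equation}\label{e:tele}
 \sum_{c(x,A)\le j<c(x,A')}\P(\sigma_x\mid D(x)=j)
 =\tfrac1{16}\bigl(\omega(x,A')-\omega(x,A)\bigr).
\end{equation}
So independent uniform deficits, conditioned on their observation, satisfy
the hypothesis of Lemma \ref{lem:burn}. We apply the lemma, burning first
from $o$ and then also from $V^c$. For every function $F$ this gives
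\begin{equation}\label{e:joint}
 \sum_{\xi\in\Omega_U}\E[F(\sigma,W(\xi))\mid\xi]
 =\Bigl\langle\sum_{\text{forests on }U}
 (\text{$\omega$-weight})\,F(\sigma,W)\Bigr\rangle .
\end{equation}

For any finite set $U'$, let $\P_{U'}$ be the law of the signs with density
$Z_{U'}(\omega)/Z_{U'}(c)$ relative to $\av{\cdot}$. By \eqref{e:joint}, the
observation of a uniform $\xi\in\Omega_U$ has law $\P_U$, and given the
observation, $W(\xi)$ is distributed as in the $\omega$-forest. Forest sums
are affine in each sign, so \emph{averaging out a sign has the same effect
as setting it to zero}. We use this without further comment.

Let $\partial W$ be the set of sites of $U$ with a neighbour on the other
side of the partition $\{W,\Z^2\setminus W\}$.

\begin{lemma}\label{lem:slow}
Let $\Phi$ be a function of the signs, and let $I_x(\sigma)$ be the largest
change in $\Phi(\sigma)$ obtainable by altering $\sigma_x$. Let $\xi$ be
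uniform on $\Omega_U$, let $\sigma$ be its observation, and put
$\bar\Phi(\xi):=\E[\Phi(\sigma)\mid\xi]$. Then
\[
 \E\bigl(\bar\Phi(T\xi)-\bar\Phi(\xi)\bigr)^2
 \le2\,\E\sum_{x\in\partial W}I_x(\sigma)^2 .
\]
\end{lemma}

\begin{proof}
Let $N_x$ be the set of neighbours of $x$ on its own side of the partition,
and $N'_x$ the set of its other neighbours. Put $\gamma(x):=D(x)$ for
$x\in W$ and $\gamma(x):=D(x)-c(x,N'_x)$ for $x\notin W$. The deficits of
$\xi$ and $T\xi$ at $x$ are $\gamma(x)$ and $\gamma(x)+c(x,N'_x)$, in this
order if $x\in W$ and in the opposite order otherwise.

A configuration is recurrent with wave $W$ if and only if $\gamma\ge0$ and
$U$ burns from $U^c$ under the rule that $x$ is ready for $A$ when
$c(x,A\cap N_x)>\gamma(x)$. This condition sees $\gamma(x)$ only through the
interval $J_x=[c(x,A_x),c(x,A'_x))$ containing it, whose endpoints are
consecutive values of $c(x,A)$, $A\subset N_x$. So given $W$ and $(J_x)$,
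the $\gamma(x)$ are independent and uniform on the integers of $J_x$.

Draw an observation $\sigma'$ of $T\xi$, taking $\sigma'_x=\sigma_x$ off
$\partial W$ and using fresh randomness on $\partial W$. Given $W$ and
$(J_x)$, the pairs $(\sigma_x,\sigma'_x)$ are independent. Moreover
$\sigma_x$ and $\sigma'_x$ have the same law, since the right side of
\eqref{e:tele} is the same for $(A_x,A'_x)$ as for
$(A_x\cup N'_x,A'_x\cup N'_x)$. Condition also on the signs off
$\partial W$. Then $\Phi(\sigma)$ and $\Phi(\sigma')$ have the same law, so
the mean square of their difference is at most four times their variance. By
the Efron--Stein inequality, that variance is at most the conditional mean
of $\frac12\sum_{x\in\partial W}I_x^2$. Finally,
$\bar\Phi(T\xi)-\bar\Phi(\xi)=\E[\Phi(\sigma')-\Phi(\sigma)\mid\xi]$, and we
apply Jensen's inequality.
\end{proof}

\section{The observed network}\label{sec:net}

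\subsection{An identity and a factorization}

The next lemma bounds the information in the signs both from above and from
below.

\begin{lemma}\label{lem:ward}
Let $B\subset U$ be finite sets, and set the signs outside $B$ to zero. Let
$h$ and $h_0$ be $\omega$-harmonic and $c$-harmonic on $U$, respectively,
with the same non-random boundary values in $[0,1]$. For a probability
measure $\nu$ on $U$, put
\[
 F:=\nu(h),\qquad \psi(x):=\E_U[Fh(x)],\qquad
 \Gamma(x):=\sum_y\omega(x,y)(h(y)-h(x))^2 .
\]
Then $\E_Uh=h_0$. The function $\kappa:=-L_c\psi$ on $U$ vanishes except at
the non-resonant sites of $B$, where
\begin{equation}\label{e:ward}
 \kappa(x)\asymp\delta^2\,\E_U\bigl[\nu\cG_U^\omega(x)\,\Gamma(x)\bigr].
\end{equation}
Moreover,
\begin{equation}\label{e:var}
 \E_U\bigl(\nu(h)-\nu(h_0)\bigr)^2\le C\delta^2\max_x\nu\cG_U^c(x).
\end{equation}
\end{lemma}

\begin{proof}
Write $Z=Z_U(\omega)$ and $\nabla h=h(y)-h(x)$. Since $L_\omega h=0$, we
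have $-L_ch(x)=\delta\sum_y\sigma(x,y)\nabla h$. Therefore
\[
 \kappa(x)=\frac{\delta}{Z_U(c)}\sum_y\av{\sigma(x,y)\,F\,Z\,\nabla h}.
\]
Fix $(x,y)$, and let a superscript $\pm$ denote the value at
$\sigma(x,y)=\pm1$. Changing this sign changes $-L_\omega$ by the rank-one
matrix $2\delta\one_x(\one_x-\one_y)^{\mathsf T}$. Hence
\[
 h^+-h^-=2\delta\,\cG^-(\cdot,x)\nabla h^+,\qquad
 Z^+/Z^-=1+2\delta\bigl(\cG^-(x,x)-\cG^-(y,x)\bigr),
\]
where $\cG(y,x)=0$ if $y\notin U$. Applying $\nabla$ to the first equation
and using the second, we get $Z^+\nabla h^+=Z^-\nabla h^-$. So
$b:=Z\nabla h$ does not depend on $\sigma(x,y)$. Neither does
$a:=Z\cdot\nu\cG(x)$, which is a combination of minors omitting row $x$.
Thus
\[
 \av{\sigma(x,y)Fb}=\tfrac12\av{(F^+-F^-)b}
 =\delta\Bigl\langle\frac{ab^2}{Z^+Z^-}\Bigr\rangle
 \asymp\delta\bigl\langle Z\,\nu\cG(x)(\nabla h)^2\bigr\rangle,
\]
because $1\le Z^+/Z^-\le(1+\delta)/(1-\delta)$. This proves \eqref{e:ward}.
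With $1$ in place of $F$, the same computation shows that $\E_Uh$ is
$c$-harmonic, so it equals $h_0$.

The function $\psi-(\E_UF)h_0$ vanishes off $U$, so it equals
$\cG_U^c\kappa$. The left side of \eqref{e:var} is therefore
$\sum_x\nu\cG_U^c(x)\kappa(x)$. Since $L_\omega h^2=\Gamma$, we have
$\cG_U^\omega\Gamma\le1$, and so $\sum_x\kappa(x)\le C\delta^2$.
\end{proof}

Next consider any finite weighted directed graph with a sink that contains a
\emph{ring} $\Lam(x,r')\setminus\Lam(x,r)$, where $r\ge1$ and
$r'\ge(1+\lambda)r$. The sites of the ring carry the weights $c$. The other
sites form two \emph{sides}, attached along the two boundaries of the ring,
with no edge from one side to the other. One side is \emph{closed}, meaning
that it contains no part of the sink. The other is \emph{open}. Apart from
this the sides are arbitrary. In particular, lattice sites on one side may
be identified.

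\begin{lemma}\label{lem:factor}
The forest sum of such a graph is $\asymp Z'Z''$, with constants depending
only on $M$ and $\lambda$. Here $Z'$ is the forest sum obtained by turning
the whole open side into the sink, and $Z''$ does not depend on the closed
side.
\end{lemma}

\begin{proof}
By continuity we may assume that the sink is accessible from every site. Let
$S$ be the contour $S(x,\lceil(1+\lambda/2)r\rceil)$. Let $U_1$ consist of
the ring and the closed side, and let $U_2$ consist of the non-sink sites
lying strictly on the open side of $S$. For $u\in S$, let $H(u,\cdot)$ be
the exit distribution of $U_1$. Let $K(v,u)$ be the probability that the
walk from $v$ reaches $S$ before the sink, and does so at $u$. Eliminating
$U_1\cap U_2$ by a Schur complement leaves a $2\times2$ block determinant,
and shows that the forest sum equals
\[
 Z_{U_1}\,Z_{U_2}\,Z_{U_1\cap U_2}^{-1}\,\det(I-HK).
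\]

Let $H_0(u,v)$ be the probability of leaving the ring at the site $v$ of the
open side. By (R1), $H_0(u,v)\asymp H_0(u_0,v)$ for $u,u_0\in S$.
Decomposing at the last return to $S$ from the closed side shows that each
row of $H$ is a nonnegative combination of rows of $H_0$. Since $H$ is
stochastic, it follows that $C_0^{-1}q\le H(u,\cdot)\le C_0q$, where the
probability vector $q\propto H_0(u_0,\cdot)$ does not depend on the closed
side. It now suffices to prove that $\det(I-HK)\asymp t:=1-qK\one$.

Put $\theta:=1/(2C_0)$ and write $H=\theta\one q+(1-\theta)H'$. Then $H'$ is
stochastic and $H'(u,\cdot)\le2C_0q$. With $Q:=(1-\theta)H'K$ we have
\[
 \det(I-HK)=\det(I-Q)\,\bigl(1-\theta qK(I-Q)^{-1}\one\bigr).
\]
Since $Q^j(u,u)\le2C_0(1-\theta)(qKQ^{j-1})(u)$, we get
$0\le\operatorname{tr}Q^j\le2C_0(1-\theta)^j$. Hence
$\det(I-Q)=\exp(-\sum_j\operatorname{tr}Q^j/j)\asymp1$. For the second
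factor, start a chain with law $q$. In each round it moves by $K$, which may
kill it, and then it stops with probability $\theta$ or else moves by $H'$.
The second factor is the probability that the chain is killed. The first
round contributes $t$, and round $j+1$ contributes at most
$2C_0(1-\theta)^jt$.
\end{proof}

\begin{lemma}\label{lem:past}
Let $V\supset\Lam(x,2r)$ be finite.
\begin{itemize}
\item[(i)] Each event determined by the arrows in $\Lam(x,r)$ has comparable
 probabilities for the $c$-forests on $V$ and on $\Lam(x,2r)$.
\item[(ii)] In the $c$-forest on $V$, the past of $x$ meets $S(x,r)$ with
 probability at most $Cr^{-\beta}$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{lem:factor} with closed side $\Lam(x,r)$, once
with the weights $c$ and once keeping only a prescribed arrow at each of its
sites.

For (ii), we may by (i) take $V=\Lam(x,2r)$. The forest is dual to a random
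spanning tree of a box of faces with weights $1/c$, which we root at a
corner. If the past of $x$ meets $S(x,r)$, then the dual path joining the
two faces beside the arrow of $x$ reaches distance $r$ from $x$. For a fixed
pair of adjacent faces, this path consists of the branch of each face, run
until it meets the branch of the other. By Wilson's algorithm, each of these
two pieces has the law of a loop-erased walk stopped on the other branch.
Now apply (R3), and sum over the four edges at $x$.
\end{proof}

\subsection{Regularity at all scales}

Let $A(x,r):=\{y:r/8<\|y-x\|\le8r\}$ for integers $r\ge1$.

\begin{defn}
Given $p>0$, the pair $(x,r)$ is \emph{good} if the following holds for
every path from $S(x,r)$ to the complement of $A(x,r)$: from each site of
$S(x,r)$, the $\omega$-walk hits the path before leaving $A(x,r)$ with
probability at least $p$. Otherwise the pair is \emph{bad}.
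\end{defn}

Let $(x,r)$ be good, and let $f\ge0$ be $\omega$-harmonic on $A(x,r)$. By
the maximum principle, there is a path as above on which
$f\ge\max_{S(x,r)}f$. Therefore
\begin{equation}\label{e:harnack}
 \min_{S(x,r)}f\ge p\max_{S(x,r)}f .
\end{equation}
Consequently, if $f$ is $\omega$-harmonic on $\Lam(x,8r)$, its oscillation
on $\Lam(x,r)$ is at most $1-p$ times its oscillation on $\Lam(x,8r+1)$.

For an event $E$ determined by the signs in a finite set $A$, put
\[
 \pi_A(E):=\sup\av{\one_EZ_U}\big/\av{Z_U}.
\]
The averages are over the signs in $A$, and the supremum is over all finite
$U\supset A$ and all positive weights at the sites outside $A$. Thus
$\P_U(E)\le\pi_A(E)$, and $\pi_A$ is subadditive. If the events $E_i$ are
determined by disjoint sets $A_i\subset A$, then conditioning successively
on the signs outside each $A_i$ gives
\begin{equation}\label{e:prod}
 \pi_A\Bigl(\bigcap_iE_i\Bigr)\le\prod_i\pi_{A_i}(E_i).
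\end{equation}

\begin{lemma}\label{lem:good}
There is $p>0$, depending only on $M$, with the following property. For
every $\eps>0$ there is $\delta_0>0$ such that for all $\delta\le\delta_0$
and all $x,r$,
\[
 \pi_{A(x,r)}\bigl((x,r)\text{ is bad}\bigr)\le\eps .
\]
\end{lemma}

\begin{proof}
We first reduce to a bounded number of exit problems. Let
$n:=\lfloor r/1000\rfloor$, and suppose $n\ge1$. Consider the boundedly many
pairs $(v,e)$, where $v\in n\Z^2$, $r/3\le\|v-x\|\le3r$, and $e$ is a unit
lattice vector. Let $g(y):=(1-\|y-v-4ne\|/n)_+$, and let $\zeta$ be the site
where the walk first hits $S(v,4n)$. By (R2), there is $p_1>0$ with
$\E^c_yg(\zeta)\ge2p_1$ for $y\in\Lam(v,n)$. Call $(v,e)$ \emph{passable} if
$\E^\omega_yg(\zeta)\ge p_1$ for all such $y$.

If all the pairs are passable, the walk can follow any path with steps $4ne$
in this region, staying within distance $4n$, at a cost of a factor $p_1$
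per step. From a site of $S(x,r)$, let it follow a path with boundedly many
steps that goes around $x$ at distance about $2r$ and crosses itself, and
then does the same at distance about $r/2$. Its trace then contains a
circuit on each side of $S(x,r)$. So $(x,r)$ is good, provided
$p\le p_1^C$. For $r\le r_1$, where $r_1=r_1(M)$ is fixed below, every pair
is good if $p$ is small, since the walk can run along $S(x,r)$. This fixes
$p$. Note that every pair is good for the weights $c$.

We now use induction on $r>r_1$, assuming as we may that $\eps\le64^{-20}$.
Fix $(v,e)$. Put $m:=\lfloor\lambda n\rfloor$ and
\[
 \Lam:=\Lam(v,4n),\qquad\Lam':=\Lam(v,4n+m),\qquad\Lam'':=\Lam(v,4n+2m).
\]
Let $f_0$ be $c$-harmonic on $\Lam''$ with boundary values $g$. By (R3), we
can choose a small $\lambda=\lambda(M)$, and then $r_1$, so that $m\ge1$ and
$|f_0-g|\le p_1/4$ on $S(v,4n)$. Let $f$ be the corresponding function for
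the weights $\omega$ on $\Lam'$ and $c$ on $\Lam''\setminus\Lam'$. Suppose
that
\begin{equation}\label{e:close}
 |f-f_0|\le p_1/4\quad\text{on }\Lam .
\end{equation}
Then $(v,e)$ is passable, because
\[
 \E^\omega_yg(\zeta)\ge f(y)-\tfrac12p_1\ge f_0(y)-\tfrac34p_1
 \ge\E^c_yg(\zeta)-p_1 .
\]

Let $k$ be a large integer and $s:=\lfloor64^{-k}m\rfloor$. Cover $\Lam$ by
at most $C64^{2k}$ boxes $\Lam(y,s)$ with $y\in\Lam$. If $s\ge1$, the annuli
$A(y,64^js)$, $0\le j<k$, are disjoint and lie in $\Lam'$. By the induction
hypothesis and \eqref{e:prod}, the event that for some box at least half of
the pairs $(y,64^js)$ are bad has $\pi_{\Lam''}$-value at most
\[
 C64^{2k}\,2^k\eps^{k/2}\le C64^{-7k}.
\]
Off this event, $f$ and $f_0$ oscillate by at most $(1-p)^{k/2}$ on each
box. If $s=0$, this conclusion is trivial.

Let $\nu$ be uniform on one of the boxes. By (R4) and symmetry,
$\nu\cG^c_{\Lam''}\le C64^{2k}$. By \eqref{e:var} and Chebyshev's
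inequality, the event $\{|\nu(f)-\nu(f_0)|>p_1/8\}$ has
$\P_{\Lam''}$-probability at most $C64^{2k}\delta^2$. It depends only on the
signs in $\Lam'$. Lemma \ref{lem:factor}, applied to the ring
$\Lam''\setminus\Lam'$, therefore gives the same bound for its
$\pi_{\Lam''}$-value, with a larger $C$.

If $2(1-p)^{k/2}\le p_1/8$, then \eqref{e:close} holds off all these events.
Summing over the boxes and over $(v,e)$, we obtain
\[
 \pi_{A(x,r)}\bigl((x,r)\text{ is bad}\bigr)
 \le C64^{-7k}+C64^{4k}\delta^2 .
\]
Choose $k$, and then $\delta_0$, so that this is at most $\eps$. Neither
choice depends on $r$, so the induction is complete.
\end{proof}

\subsection{Locating the wave}

Let $n$ be large, $V\supset\Lam_{2n^2}$, and $w:=(n^2+1,0)$. Let $X(\sigma)$
be the total $\omega$-weight of the forests on $V\setminus\{o\}$ with
$w\in W$, and let $Y(\sigma):=Z_V(\omega)$. These will describe large waves
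and last waves, respectively. We show that the signs distinguish them.

\begin{lemma}\label{lem:test}
For every sufficiently small $\delta$ there is $\beta=\beta(M,\delta)>0$
such that the following holds for all large $n$. There is a set
$B\subset\Lam_{n^2}\setminus\Lam_n$ for which, with the signs outside $B$
set to zero,
\[
 \av{\sqrt{XY}}\le2n^{-\beta}\sqrt{\av X\av Y}.
\]
\end{lemma}

\begin{proof}
Let $\eps$ and $\delta\le\delta_0$ be as in Lemma \ref{lem:good}, and let
$k\ge10$ be an integer. The constants $C$ below do not depend on
$\eps,\delta,k$.

\emph{Step 1. One annulus.} For $r\ge M$ put
\[
 U:=\Lam_{4^kr}\setminus\Lam_r,\qquad
 B(r):=\Lam_{4^kr/2}\setminus\Lam_{2r},
\]
and keep only the signs in $B(r)$. Let $h(x)$ be the probability that the
$\omega$-walk from $x$ leaves $U$ by entering $\Lam_r$, and let
$h_0=\E_Uh$. Define the boundary fluxes
\[
 a:=\sum_{x\in U}c(x,\Lam_{4^kr}^c)\,h(x),\qquad
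 b:=\sum_{x\in U}c(x,\Lam_r)\,(1-h(x)).
\]
Both have mean $\cC$, the effective conductance across $U$, and
$\cC\asymp1/k$. Consider the contours $S':=S_{16r}$, $S:=S_{2^kr}$ and
$S'':=S_{4^kr/16}$. Compare $h_0$ with the voltage between each contour and
a boundary of $U$, using (R1) and (R4). This gives
\[
 1-h_0\le C/k\text{ on }S',\qquad h_0\le C/k\text{ on }S'',\qquad
 h_0\asymp1-h_0\asymp1\text{ on }S .
\]

Take $z\in S$, and apply Lemma \ref{lem:ward} with $F=h(z)$. Summing
$-L_c\psi$ over $U$ gives
\[
 \sum_x\kappa(x)=\E_U[Fa]-\E_U[Fb]\le\cC .
\]
So by \eqref{e:ward}, the sum of $\cG^\omega_U(z,x)\Gamma(x)$ over the
non-resonant sites of $B(r)$ has mean at most $C/(\delta^2k)$.

The same bound holds for the sum $\Sigma$ over all sites between $S'$ and
$S''$. To see this, consider a cluster of resonant sites there. Its exterior
boundary consists of boundedly many non-resonant sites of $B(r)$, and is
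connected if diagonal steps are allowed. The squared oscillation of $h$ on
this boundary is thus at most $C$ times the sum of $\Gamma$ over it. By the
maximum principle, the same bound holds for $\Gamma$ on the cluster. Also,
$\cG^\omega_U(z,\cdot)$ changes by a bounded factor along each edge of $U$.

Let $\zeta$ be the site where the $\omega$-walk from $z$ first hits
$S'\cup S''$. Then $h(\zeta)$ has mean $h(z)$ and variance at most $\Sigma$.
Hence
\[
 h(z)(1-h(z))\le\Sigma+\max_{S''}h+\max_{S'}(1-h).
\]
By Lemma \ref{lem:good} and \eqref{e:harnack}, each maximum has mean at most
$\eps+C/k$. Using \eqref{e:harnack} once more, now on $S$, we get
\[
 \E_U[h(z)(1-h(x))]\le\theta:=C\eps+\frac C{\delta^2k},
 \qquad z,x\in S .
\]

By Lemma \ref{lem:ward}, $x\mapsto\E_U[F(1-h(x))]$ is $c$-subharmonic on
$U$. It vanishes on $\Lam_r$ and is at most $C\theta(1-h_0)$ on $S$, so the
same bound holds inside $S$. Summing next to $\Lam_r$ gives
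$\E_U[Fb]\le C\theta\cC$. The same argument for $\E_U[(1-F)h(x)]$ outside
$S$ gives $\E_U[(1-F)a]\le C\theta\cC$. Define the densities
\[
 X_r:=Z_Ua/\av{Z_Ua},\qquad Y_r:=Z_Ub/\av{Z_Ub}.
\]
Since $0\le F\le1$, we have
$\av{\min(X_r,Y_r)}\le\av{(1-F)X_r+FY_r}\le C\theta$. By the
Cauchy--Schwarz inequality,
\begin{equation}\label{e:block}
 \av{\sqrt{X_rY_r}}\le C\sqrt\theta .
\end{equation}

\emph{Step 2. Many annuli.} Let $m:=\lfloor\log n/\log4^k\rfloor$, let
$r_j:=4^{kj}n$, and let $B$ be the union of the blocks $B(r_j)$,
$0\le j<m$. The function $X$ is a forest sum with sink $o$: contract $V^c$
to one site whose only edge leads to $w$ and has weight $1$. Similarly,
$Z_Ua$ is the forest sum with sink $\Lam_r$ in which $\Lam_{4^kr}^c$ is
contracted to one site carrying the weights $c$.

Fix $r=r_j$ and the signs outside $B(r)$. Apply Lemma \ref{lem:factor} to
$X$, first at the inner ring of $U\setminus B(r)$ and then at the outer one.
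Apply it to $Z_Ua$ at the outer ring. This shows that $X$ is $\asymp Z_Ua$
times a factor that does not depend on the signs in $B(r)$. So $X$ is at
most $CX_r$ times its own average over those signs. Doing this for each
block in turn, we get
\[
 X\le\av X\prod_j(CX_{r_j}).
\]
Exchanging inside and outside gives $Y\le\av Y\prod_j(CY_{r_j})$. Different
blocks are independent under $\av{\cdot}$, so \eqref{e:block} yields
$\av{\sqrt{XY}}\le(C\sqrt\theta)^m\sqrt{\av X\av Y}$. Choose $\eps$ small,
then any $\delta\le\delta_0$, and then $k$ so large that
$C\sqrt\theta\le1/2$.
\end{proof}

\section{Avalanches}\label{sec:aval}

\begin{theorem}\label{thm:main}
Let $c$ be generic. There are $\alpha>0$ and $C<\infty$, depending only on
$M$, such that for all integers $r\ge1$ and all finite $V\supset\Lam_r$,
\[
 C^{-1}r^{-2}\le\mu_V(R\ge r)\le Cr^{-\alpha}.
\]
The same bounds hold for every weak limit of $\mu_V$ as $V\uparrow\Z^2$.
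\end{theorem}

\begin{proof}
The last statement follows from the first, since $\{R\ge r\}$ is a cylinder
event. For the lower bound, add $4M|\Lam_r|$ grains at $o$, one at a time.
They cannot all stay in $\Lam_r$, so one of the avalanches has $R\ge r$.
Each of them starts from a configuration with law $\mu_V$, so a union bound
gives the claim.

For the upper bound, let $n$ be a large integer. Put $r:=n^s$, $\ell:=r^s$
and $L:=2\ell$, where the integer $s\ge3$ satisfies $s\beta\ge3$ for the
exponent $\beta$ of Lemma \ref{lem:past}. By monotonicity in $r$, it
suffices to bound $\mu_V(R\ge r)$ by a negative power of $n$ for all finite
$V\supset\Lam_L$.

\emph{Step 1. Reduction to $V=\Lam_L$.} As in \cite{JW}, burn from $V^c$
while refusing to burn $\Lam_r$, and let $K$ be the set left unburnt. By
Lemma \ref{lem:burn}, $K$ has the law of the past of $\Lam_r$ in the
$c$-forest. The requirement that $\eta$ be recurrent with a given $K$
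imposes separate conditions on $\eta|_K$ and $\eta|_{V\setminus K}$. Those
on $\eta|_K$ are that it be recurrent on $K$, and that no site of
$K\setminus\Lam_r$ be ready for $K^c$. So the law of $\eta|_K$ given $K$
does not depend on $V$.

By Lemma \ref{lem:past}(ii), $K\subset\Lam_{\ell-1}$ except with probability
$Cr^2\ell^{-\beta}\le C/r$. Each such value of the past is an event
determined by the arrows in $\Lam_\ell$. Hence Lemma \ref{lem:past}(i) gives
\[
 \mu_V(R\ge r)\le C\mu_{\Lam_L}(R\ge r)+C/r .
\]
From now on $V=\Lam_L$ and $U=V\setminus\{o\}$. By (R4), the total mass of
$\fm$ is at most $C\log n$.

\emph{Step 2. The test.} Fix $\delta=\delta(M)$ so small that Lemma
\ref{lem:test} applies, and Lemma \ref{lem:good} applies to strength
$2\delta$ with $\eps=64^{-20}$. With $B,X,Y$ as in Lemma \ref{lem:test}, let
$\Phi_0:=\one\{X>Y\}$. Let $\bar\Phi(\xi)$ be the mean of $\Phi_0$ over the
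observation of $\xi$ of strength $\delta$.

If a forest on $U$ has a neighbour of $o$ outside $W$, then giving $o$ an
arrow to such a neighbour produces a forest on $V$ of at least the same
weight. Also $\av Y=Z_V(c)$ and $\av X\le Z_U(c)$. So \eqref{e:joint} and
Lemma \ref{lem:test} give
\begin{equation}\label{e:err}
\begin{split}
 &\fm\bigl((1-\bar\Phi)\one\{w\in W\}\bigr)
 +\fm\bigl(\bar\Phi\,\one\{W\text{ misses a neighbour of }o\}\bigr)\\
 &\qquad\le\frac{\av{(1-\Phi_0)X+\Phi_0Y}}{\av Y}
 =\frac{\av{\min(X,Y)}}{\av Y}\le Cn^{-\beta}\sqrt{\log n}.
\end{split}
\end{equation}

\emph{Step 3. One wave hardly changes the test.} Let $\tilde\sigma$ be
obtained from $\sigma$ by flipping each sign independently with probability
$1/4$, and put $\Phi(\sigma):=\E[\Phi_0(\tilde\sigma)\mid\sigma]$. The
probabilities defining an observation are affine in $\delta\sigma_x$. So if
$\sigma$ has strength $2\delta$, then $\tilde\sigma$ has strength $\delta$.
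Thus $\bar\Phi$ is also the mean of $\Phi$ over the observation of strength
$2\delta$, which we use for the rest of this step.

Altering $\sigma_x$ changes $\Phi(\sigma)$ by
$\E[\Phi_0(\tilde\sigma)(\rho_x-1)\mid\sigma]$, where $\rho_x\le81$ is a
likelihood ratio depending only on $\tilde\sigma_x$. Given $\sigma$, the
variables $\rho_x-1$ are independent and centred. Bessel's inequality
therefore gives $\sum_xI_x(\sigma)^2\le81$ for every $\sigma$. Also $I_x=0$
off $B$. Let $p_x(\sigma)$ be the probability that $x\in\partial W$ in the
$\omega$-forest on $U$. By Lemma \ref{lem:slow} and \eqref{e:joint}, for
uniform $\xi\in\Omega_U$,
\[
 \E\bigl(\bar\Phi(T\xi)-\bar\Phi(\xi)\bigr)^2
 \le2\,\E_U\sum_xI_x^2\,p_x\le162\,\E_U\max_{x\in B}p_x .
\]

Let $m:=\lfloor\log_{64}n\rfloor$ and $x\in B$. The annuli $A(x,64^j)$,
$0\le j<m$, are disjoint and lie in $U$. By Lemma \ref{lem:good} and
\eqref{e:prod}, at least half of the pairs $(x,64^j)$ are good, except with
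$\P_U$-probability $2^m\eps^{m/2}\le Cn^{-9}$. Start Wilson's algorithm with
$x$ and then a neighbour $y$. If $x$ and $y$ end up on different sides, the
walk from $y$ has crossed all these annuli without hitting the branch of
$x$. So $p_x\le4(1-p)^{m/2}$ off the exceptional event. Since
$|B|\le Cn^4$, we get $\E_U\max_{x\in B}p_x\le Cn^{-\beta}$. After
decreasing $\beta$, this gives
\begin{equation}\label{e:slow}
 \fm\bigl(|\bar\Phi\circ T-\bar\Phi|\bigr)\le Cn^{-\beta}\log n .
\end{equation}

\emph{Step 4. Conclusion.} Consider a forest on $U$ in which $W$ meets $S_r$
but misses $w$. Some edge $(x,y)$ of the segment from $o$ to $w$ has
$x\in W$ and $y\notin W$. Orient the tree of $o$ towards $x$, and add the
arrow $x\to y$. This gives a forest on $V$ in which $W$ is the past of $x$.
For a given edge, the map is injective and does not decrease the $c$-weight.
By Lemma \ref{lem:past}(ii),
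\begin{equation}\label{e:thin}
 \fm\bigl(W\cap S_r\ne\emptyset,\ w\notin W\bigr)\le C/n .
\end{equation}

Now suppose $R\ge r$, and let $W(\xi_j)$ be a wave that meets $S_r$. Then at
least one of the following occurs:
\begin{itemize}
\item[(a)] $w\notin W(\xi_j)$;
\item[(b)] $w\in W(\xi_j)$ and $1-\bar\Phi(\xi_j)\ge1/3$;
\item[(c)] $\bar\Phi(\xi_N)\ge1/3$;
\item[(d)] $\sum_{k\le N}|\bar\Phi(T\xi_k)-\bar\Phi(\xi_k)|\ge1/3$.
\end{itemize}
Apply \eqref{e:waves} and Markov's inequality, using \eqref{e:thin} for (a),
\eqref{e:err} for (b) and (c), and \eqref{e:slow} for (d). We obtain
$\mu_V(R\ge r)\le Cn^{-\beta}\log n$, as required.
\end{proof}

\begin{remark}
The toppling numbers vanish off $\Lam_R$ and have bounded Laplacian. By
(R4), the total number of topplings therefore lies between $R$ and
$C(R+1)^4$. So under any limit measure, the total number of topplings and
the number of toppled sites also have tails between two negative powers.
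\end{remark}

\section{Ladders}\label{sec:ladder}

Let $G$ be a finite connected graph, and consider $G\times\Z$ with simple
edges. Constants now depend on $G$. We call $G\times\{i\}$ \emph{rung} $i$,
and call it \emph{maximal} if all its deficits vanish. A configuration on an
interval of rungs is \emph{left-burnable} if it burns from the left after a
maximal rung is appended on the right. \emph{Right-burnable} is defined
symmetrically.

We use the following results of \cite[Section 3]{JL}, for $|G|\ge2$. The
uniform measures on left-burnable configurations converge to an ergodic
measure $\mu^{\rm L}$. Every weak limit of the stationary measures on
$G\times I$, $I\uparrow\Z$, is a mixture of $\mu^{\rm L}$ and its
reflection. Maximal rungs are renewals for $\mu^{\rm L}$, and runs of them
of any length have positive probability. So does a certain word that begins
and ends with a maximal rung and is not right-burnable. We call that word a
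\emph{barrier}.

Let $H_N$ consist of the rungs $1,\dots,2N$, with rung $0$ as the sink and
\emph{no} edges to the right of rung $2N$. Let $\Delta$ be its toppling
matrix, and $\nu_N$ the uniform measure on its recurrent configurations. Add
a grain to a recurrent $\eta$ at a site $v$ of rung $N$. Let $u$ be the
toppling numbers, and $\eta':=\eta+\one_v-\Delta u$. By the least action
principle \cite{FLP}, $u$ is the smallest nonnegative integer function for
which no height of $\eta'$ exceeds the degree. In particular,
$u(x,i)\le\min(i,N)$.

\begin{lemma}\label{lem:run}
There are constants $C$ and $\ell$ with the following properties. The
function $u$ changes by at most $C$ along each edge within the rungs
$0,\dots,N$. If $\eta$ has $\ell$ consecutive maximal rungs to the left of
$v$, then up to the first of them, either $u\equiv0$ or $u(x,i)\equiv i$.
\end{lemma}

\begin{proof}
Let $\bar u(i)$ be the mean of $u$ on rung $i$. Expand $u-\bar u$ in
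eigenfunctions of the Laplacian of $G$. For an eigenvalue $\lambda>0$, the
coefficients $a_i$ have $(2+\lambda)a_i-a_{i-1}-a_{i+1}$ bounded, where
$a_0=0$ and $a_{2N+1}:=a_{2N}$. Hence $|u-\bar u|\le C$. Moreover, on a
stretch of rungs where $\Delta u=0$, the function $u-\bar u$ decays
exponentially away from the ends.

Let $\phi$ be $u$ or $i-u$, and let $j\le N$. The maximum of $\phi$ over
rungs $0,\dots,j$ is attained on rung $j$. Otherwise it is attained on a set
$A$ within rungs $1,\dots,j-1$, and at each site of $A$, $\Delta\phi$ is at
least the number of neighbours outside $A$. Then no site of $A$ is ready for
$A^c$, in $\eta'$ if $\phi=u$ and in $\eta$ if $\phi=i-u$. This contradicts
recurrence. So the rung maxima of both $u$ and $i-u$ are nondecreasing up to
rung $N$, and the first claim follows.

On the maximal run, $\Delta u=\eta-\eta'\ge0$. Its sum over the run is $|G|$
times a difference of two increments of $\bar u$, and so is bounded. If
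$\ell$ is large, the run therefore contains a long stretch where
$\Delta u=0$. On three consecutive rungs $t-1,t,t+1$ in its middle,
$|u-\bar u|<1/2$. Hence $u=ai+b$ there, with integers $a,b$.

Define $\phi:=u-ai$ up to rung $t$, and $\phi:=b$ beyond it. Make all rungs
beyond $t$ maximal in both $\eta$ and $\eta'$. The resulting configurations
are recurrent and differ by $\Delta\phi$. So they are equal, and $\phi=0$.
Since $0\le u\le i$, we have $a\in\{0,1\}$.
\end{proof}

\begin{theorem}\label{thm:ladder}
Let $\mu$ be any weak limit of the stationary measures on $G\times I$ as
$I\uparrow\Z$. If one grain is added at a site $v$, then $v$ topples
infinitely often with $\mu$-probability exactly $1/|G|$.
\end{theorem}

\begin{proof}
If $|G|=1$, all heights are maximal and the claim is clear. Otherwise it
suffices, by reflection, to take $\mu=\mu^{\rm L}$.

Seen from $v$, the measures $\nu_N$ converge to $\mu^{\rm L}$. Indeed,
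making a rung maximal preserves recurrence, so the distance from the last
maximal rung to the right end is tight. Given the position of that rung, the
configuration to its left is uniform among left-burnable ones.

The number of grains lost from $H_N$ is $\sum_xu(x,1)\le|G|$, and by
stationarity its mean is $1$. By Lemma \ref{lem:run}, it equals $0$ or $|G|$
with probability tending to $1$. Therefore
\begin{equation}\label{e:loss}
 \nu_N(\text{some grain is lost})\to1/|G| .
\end{equation}

Let $u_\infty$ denote the toppling numbers on $G\times\Z$. If no grain is
lost from $H_N$, and there are $\ell$ consecutive maximal rungs within
distance $d$ to the left of $v$, then $u(v)\le Cd$ by Lemma \ref{lem:run}.
The event $\{u_\infty(v)>Cd\}$ is witnessed by a finite sequence of
topplings, so its probability is at most $\liminf_N\nu_N(u(v)>Cd)$. Letting
$d\to\infty$ and using \eqref{e:loss}, we get
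$\mu^{\rm L}(u_\infty(v)=\infty)\le1/|G|$.

For the reverse inequality, suppose that $u_\infty(v)<\infty$. Consider a
site $y\ne v$ whose neighbours have so far toppled at most $j$ times each.
It can topple for the $j$th time only if more than $D(y)$ of them have
toppled $j$ times. It follows that $u_\infty\le u_\infty(v)$ everywhere. It
also follows that if $u_\infty\le j$ on a left half-ladder not containing
$v$, with $j\ge1$, then the $j$th topplings there spread only by burning
from the right. Such burning cannot cross a barrier: it would then burn both
end rungs, and by recurrence the whole barrier. So each barrier lowers the
bound by one, and almost surely $u_\infty$ vanishes far to the left.

To the right of $v$ there are almost surely arbitrarily long maximal runs.
Since $u_\infty$ is bounded, the argument of Lemma \ref{lem:run} gives
arbitrarily long stretches on which $u_\infty=ai+b$ with integer $a$. On a
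long enough stretch, $a=0$. Replace $u_\infty$ by the constant $b$ beyond
such a stretch, and call the result $\tilde u$. Outside a finite window,
$\tilde u$ is zero on the left and constant on the right, and no height of
$\eta+\one_v-\Delta\tilde u$ exceeds the degree.

For a given window, the existence of such a nonnegative integer function is
a cylinder event. On $H_N$ with $N$ large, this event implies that no grain
is lost, by the least action principle. Letting the window grow and using
\eqref{e:loss}, we get $\mu^{\rm L}(u_\infty(v)<\infty)\le1-1/|G|$.
\end{proof}

\end{document}
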